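# Gaussian mixtures attain the exact minimax rate for conditional densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norets and Pati showed that a covariate-dependent normal mixture estimates a smooth conditional density at the minimax rate, up to a power of $\log n$. We prove that their prior can indeed lose a power of $\log n$. We then show that the loss disappears when the components have their own scales and are linked by a random walk. The new prior does not depend on $n$ and attains the exact rate at every smoothness level under their assumptions. It also adapts to anisotropy, to the intrinsic dimension of the covariates, and to a growing number of irrelevant covariates. The true density may have poles and tails too heavy for a mean to exist.

## 1. Introduction

Let $(X_i,Y_i)_{i\le n}$ be i.i.d., where $X\in[0,1]^p$ has law $G$ and $Y\in\mathbb R^q$ has conditional density $f_0$. The loss is
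$$h^2(f,f')=\iint\big(\sqrt{f(y|x)}-\sqrt{f'(y|x)}\big)^2\,dy\,dG(x).$$

Write $z=(x,y)$, and let $k_0$ be the largest integer below $\beta>0$. Norets and Pati [1] assume the following.

**(NP)** $G$ has a bounded density, and $f_0(y|x)\le Ce^{-c\|y\|^\tau}$ for large $y$. For $|k|=k_0$,
$$|\partial^kf_0(z+u)-\partial^kf_0(z)|\le H(z)\|u\|^{\beta-k_0}e^{\tau_0\|u\|^2}.$$
For some $\delta>0$, the functions $H/f_0$ and $|\partial^kf_0/f_0|^{\beta/|k|}$, $1\le|k|\le k_0$, belong to $L^{2+2\delta}(f_0\,dx\,dy)$.

Their main theorem gives the contraction rate $n^{-\beta/(2\beta+d)}(\log n)^t$, where $d=p+q$ is fixed and $t>[d(1+1/\beta+1/\tau)+1]/(2+d/\beta)$. They leave sparsity with growing $p$ as an open problem.

**Best previous results.**

- *Normal mixtures.* The theorem builds on [2, 3]. It has been extended to empirical Bayes [4] and to anisotropic and partly discrete distributions [5]. All of these rates contain logarithms.
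- *Other mixtures.* The bounds for location-scale normal mixtures in [6, 7] lose logarithms or powers of $n$. Gamma mixtures allow poles and polynomial tails, with a logarithmic loss [8].
- *Structured covariates.* Shen and Ghosal [9] allow growing $p$, using splines, for positive compactly supported densities and up to logarithms. Tang and Yang [10] study minimax rates for covariates on manifolds with non-Bayesian estimators.
- *Exact rates.* Gao and Zhou [11] obtained exact Bayesian adaptation with block series priors. Norets and Stenborg Petterson [12] recently obtained it for conditional densities, using squared polynomial series. Their prior depends on $n$, on an interval containing $\beta$, and on a bound for the norm of the truth. Their exact adaptive rate requires a bounded covariate density, a truth bounded below relative to the reference measure, and $\beta>d/2$ (Chebyshev) or $\beta>d$ (Legendre).

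**What is new.** Theorem 1 gives the exact rate without these restrictions, on a class that contains (NP). To my knowledge it is the first exact adaptive rate over smoothness classes for a Gaussian mixture prior. It includes the optimal cost of covariate selection. Theorem 3 shows that the prior of [1] cannot attain the exact rate, so a change of prior is necessary.

## 2. Results

### The prior

For $S\subset\{1,\dots,p\}$ put $z=(x_S,y)$ and $d_S=|S|+q$. An *atom* with height $e^v$, centre $\mu$ and scales $\sigma_k$ is the function
$$z\mapsto\exp\Big\{v-\sum_k\frac{(z_k-\mu_k)^2}{2\sigma_k^2}\Big\}.$$
If $g_\theta$ is a sum of $m$ atoms, set $\bar g_\theta(x)=\int g_\theta\,dy$ and $f_\theta=g_\theta/\bar g_\theta$. This is the model of [1] with component-specific scales, which [1] also uses in its simulations.

Take $\Pi(S)\propto(ep)^{-2|S|}$ and $\Pi(m\mid S)\propto e^{-md_S}$ for $m\ge1$. Starting from $v_0=0$, $\mu_{0k}=0$, $\sigma_{0k}=1$, generate
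$$v_j=v_{j-1}+\xi_j,\qquad \sigma_{jk}=\sigma_{j-1,k}e^{\zeta_{jk}},\qquad \mu_{jk}=\mu_{j-1,k}+\sigma_{j-1,k}\zeta'_{jk}.$$
All increments are independent. The $\xi_j$ are standard Cauchy, and $\zeta_{jk},\zeta'_{jk}$ have a law $\nu$ such that:

- **(P1)** for some $A$, $\nu[t-\delta,t+\delta]\ge(\delta/(2+|t|))^A$ for all $t\in\mathbb R$ and $0<\delta\le1$;
- **(P2)** $\nu$ is discrete and $\sum_t\nu\{t\}^{\gamma_0}<\infty$ for some $\gamma_0\in(0,1)$.

An example is the law of $N_1/N_2$, with $N_1,N_2$ independent, $P(N_1=i)\propto(1+|i|)^{-2}$ on $\mathbb Z$, and $P(N_2=j)\propto j^{-2}$ for $j\ge1$. Writing each component as a perturbation of the previous one is an idea of Robert and Mengersen [13]. We write $\Pi_n$ for the posterior.

### The class of truths

Fix an integer $s\ge0$, put $d=s+q$, and fix $\beta_1,\dots,\beta_d>0$, $D_x\ge0$, $\varepsilon>0$ and $R\ge1$. Set
$$r=\lceil\max_k\beta_k\rceil,\qquad |u|_\beta=\max_k|u_k|^{\beta_k},\qquad D=D_x+\sum_{k>s}1/\beta_k,$$
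and fix $0<\gamma<D/(2+D)$. "Polynomial" will mean a polynomial of degree at most $r$ in each variable.

**(A1)** $f_0$ depends on $x$ only through $x_{S_0}$, where $|S_0|=s$. For every $t\in(0,1]$, the support of $X_{S_0}$ is covered by at most $Rt^{-D_x}$ boxes with sides $t^{1/\beta_1},\dots,t^{1/\beta_s}$.

The covering condition always holds with $D_x=\sum_{k\le s}1/\beta_k$ and $R=2^s$.

Let $\mathbb I=[0,1]^d$, and let $\lambda$ be the product of the law of $X_{S_0}$ and Lebesgue measure on $[0,1]^q$. Put $B(z,t)=\{z'\in\mathbb I:|z'-z|_\beta<t\}$. For a Borel function $F\ge0$ on $\mathbb I$ and a point with $F(z)>0$, define
$$o_t(z)=\sup_{B(z,t)}\Big|\frac F{F(z)}-1\Big|,\qquad e_t(z)=1\wedge\inf_{P\text{ polynomial}}\ \sup_{B(z,t)}\Big|\frac F{F(z)}-P\Big|.$$
Call $F$ a *piece of size $w$* if, for all $t\in(0,1]$,
$$\int F\,d\lambda\le w,\qquad\int e_t^2F\,d\lambda\le wt^2,\qquad\int_{\{o_t>t^\varepsilon\}}F\,d\lambda\le wt^{2+\varepsilon}.\tag{1}$$
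The second condition is smoothness in quadratic mean. The third says that little mass lies where $F$ changes quickly relative to its value.

**(A2)** There is a finite or countable decomposition
$$f_0(y|x)=\sum_i|J_i|^{-1}F_i(x_{S_0},A_iy)\,1_{J_i}(y)\quad\text{a.e.}$$
Here $J_i\subset\mathbb R^q$ is a box, $A_i$ is the coordinatewise affine map of $J_i$ onto $[0,1]^q$, and $F_i$ is a piece of size $w_i>0$. We require $\sum_iw_i^\gamma\le R$. The endpoints and reciprocal side lengths of $J_i$ are at most $R(1+w_i^{-R})$ in absolute value.

**Theorem 1.** Under (A1) and (A2), for all $n$ and $p$,
$$E\int h^2(f_\theta,f_0)\,d\Pi_n(\theta)\le C\Big(n^{-2/(2+D)}+\frac{s\log(ep)}n\Big).\tag{2}$$
The constant depends only on $s,q,\beta,D_x,\varepsilon,\gamma,R$ and $\nu$. If $\nu$ satisfies only (P1), for instance if it is Cauchy, then (2) holds when the likelihood is raised to any fixed power $\alpha\in(0,1)$, with $C$ depending also on $\alpha$.

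By Markov's inequality the posterior contracts at the square root of this rate, in $h$ and in integrated total variation. By convexity the posterior mean satisfies the same risk bound.

**Corollary 2.** Suppose $f_0$ depends on $s$ covariates $x_{S_0}$. Then (2) holds in each of the following cases.

- **(a)** (NP) holds for $(X_{S_0},Y)$. Here $D=(s+q)/\beta$. In particular, in the setting of [1] the contraction rate is $n^{-\beta/(2\beta+d)}$, with no logarithm, for every $\beta>0$.
- **(b)** $Y\in[0,1]^q$, and $f_0$ is bounded below on $\mathbb I$. It is uniformly $\beta_x$-Hölder in each covariate and $\beta_y$-Hölder in each response coordinate. The support of $X_{S_0}$ is covered by $O(\delta^{-d_*})$ cubes of side $\delta$. Here $D=d_*/\beta_x+q/\beta_y$.
- **(c)** $Y\in[0,1]^q$, $X_{S_0}$ has a bounded density, and $f_0$ is bounded below and lies in the Sobolev space $W^{\beta,2}(\mathbb I)$ with $\beta>d/2$. Here $D=d/\beta$.
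- **(d)** $q=1$, $Y>0$, and the covariates are as in (b). For $i\in\mathbb Z$, the function $F_i(x,u)=2^if_0(2^i(1+u)|x)$ on $\mathbb I$ is at most $C2^{-c|i|}$, and the Hölder norms in (b) of $\log F_i$ are at most $C(1+|i|)^C$. Here $D$ is as in (b).

Case (d) includes $f_0(y|x)\propto y^{a(x)-1}(1+y)^{-a(x)-b(x)}$ for any positive $\beta_x$-Hölder functions $a,b$. This density has a pole where $a<1$ and no mean where $b\le1$.

**Optimality.** Neither term in (2) can be improved, by the standard constructions in [14, Ch. 2]. Let $b$ be the uniform density on $[0,1]^q$, or the standard normal density in case (a).

For the first term, take $X_{S_0}$ uniform on a face of the cube, possibly the whole cube. Add to $b$ the perturbations $\pm ct\psi_Q$ on about $t^{-D}$ disjoint boxes $Q$ with sides $t^{1/\beta_k}$, where $\psi_Q$ is a rescaled smooth bump with zero $y$-integral. Assouad's lemma with $t=n^{-1/(2+D)}$ gives risk at least $ct^2$.

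For the second term, with $s\ge1$ fixed, take $G$ uniform. Apply Fano's lemma to $b(y)+ct\psi(x_j,y)$, $j\le p$, where $\psi$ has zero integral in each argument and $t^2=1\wedge(\log p)/n$.

**Theorem 3.** Let $p=q=1$, $G$ uniform, $\beta>0$ and $0<\tau<1/4$. Let $\Pi^{\rm NP}$ be any prior allowed in [1, Section 2.3]. There are $c>0$ and conditional densities $f_{0,n}$ satisfying (NP), with constants independent of $n$, such that
$$E\,\Pi^{\rm NP}_n\Big\{h(f,f_{0,n})\le c\big((\log n)^{1/\tau-4}/n\big)^{\beta/(2\beta+2)}\Big\}\to0 .$$

**Idea of the proof of Theorem 1.** The usual argument fixes every component to precision $n^{-C}$, which costs a factor $\log n$. We instead expand $f_0$ over many scales, with nonnegative terms. A cell $j$ levels above the finest scale needs only relative accuracy $e^{-4j}$. Its cost under the random walk prior is polynomial in $j$, while the number of such cells decreases geometrically in $j$.

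Below, $c$ and $C$ denote positive constants that may change from line to line, and $|\cdot|$ is the maximum norm on vectors. Since $h^2\le2$, we may assume that $n$ is large.

## 3. From prior mass to posterior risk

Suppose the data have conditional density $f$. Let $\mathcal L_n(\theta)=\prod_i(f_\theta/f)(Y_i|X_i)$ and $\mathrm{KL}(f,f')=\iint f\log(f/f')\,dy\,dG$. For a set $W$ of parameters put
$$\mathcal R=n\sup_{\theta\in W}\mathrm{KL}(f,f_\theta)+\log\frac1{\Pi(W)}.$$
Jensen's inequality on $W$ gives $-E\log\int\mathcal L_n\,d\Pi\le\mathcal R$. Jensen's inequality under $\Pi_n$ then gives, for nonrandom $\psi$,
$$E\int\psi\,d\Pi_n\le\mathcal R+E\log\int e^\psi\mathcal L_n\,d\Pi\le\mathcal R+\log\int e^\psi d\Pi.\tag{3}$$
This holds for any prior; compare Zhang [15].

**Proposition 4.** Under (P2), $\ nE\int h^2(f_\theta,f)\,d\Pi_n\le C(1+\mathcal R)$.

*Proof.* Partition the parameter space into *blocks* by fixing $S$, $m$, all $\zeta_{jk},\zeta'_{jk}$, and all integer parts $\lfloor v_j\rfloor$. The function
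$$K=|S|\log(ep)+md_S+\sum_j\log\big(1+|\lfloor v_j\rfloor-\lfloor v_{j-1}\rfloor|\big)-\sum_{j,k}\log\big(\nu\{\zeta_{jk}\}\nu\{\zeta'_{jk}\}\big)$$
is constant on blocks. It satisfies $K\ge m$ and
$$\sum_{\rm blocks}e^{-2K}\le\sum_S(ep)^{-2|S|}\sum_m(3e^{-2})^m\le C.$$

For small $c\le1/4$, both $E(2+|\xi_1|)^c$ and $\sum_t\nu\{t\}^{1-c}$ are at most $e^{1/12}$. There are at most $3md_S$ increments, so
$$\int e^{cK}d\Pi\le\sum_S(ep)^{-(2-c)|S|}\sum_{m\ge1}e^{d_S-md_S/2}\le C.$$
By (3), therefore,
$$E\int K\,d\Pi_n\le C(1+\mathcal R).\tag{4}$$

*Covering a block.* Within a block only the vector of heights $a=(e^{v_j})$ varies. It ranges over a box, and $g_a$ is linear in $a$. Let $\bar g_*$ be the value of $\bar g_a$ at the lower corner, so that $1\le\bar g_a/\bar g_*\le e$. For a conditional density $f'$ define
$$\Phi_{f'}(a)=\iint\big(\sqrt{g_a}-\sqrt{\bar g_af'}\big)^2\,\frac{dy\,dG}{\bar g_*}.$$
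This is convex in $a$, because $(\sqrt u-\sqrt v)^2$ is jointly convex. It lies between $h^2(f_a,f')$ and $e\,h^2(f_a,f')$.

The convex set $\mathcal E=\{\Phi_f\le et^2\}$ contains $\{h(f_a,f)\le t\}$ and has $h$-diameter at most $2\sqrt e\,t$. Let $a_1,\dots,a_N\in\mathcal E$ be more than $t/4$ apart in $h$, and put $\vartheta=(16e)^{-2}$. By convexity of $\Phi_{f_{a_i}}$, the subset $(1-\vartheta)a_i+\vartheta\mathcal E$ of $\mathcal E$ lies within $h$-distance $t/8$ of $a_i$. These subsets are therefore disjoint. Comparing volumes in the affine hull of $\mathcal E$ gives $N\le\vartheta^{-m}$.

Thus, within a block, the shell $\{t/2<h(f_a,f)\le t\}$ splits into at most $C^m$ sets $B$, each contained in an $h$-ball of radius $t/4$ centred in the shell.

*Summation.* We use Walker's argument [16]. Balls in $h$ are convex, so every mixture of densities from $B$ is at distance at least $t/4$ from $f$. Write $\Pi(B)^{-1}\int_B\mathcal L_n\,d\Pi$ as a product of predictive likelihood ratios and condition successively. This gives
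$$E\Big(\int_B\mathcal L_n\,d\Pi\Big)^{1/2}\le(1-t^2/32)^n\le e^{-nt^2/32}.$$
Take $\psi=nh^2(f_\theta,f)/32-C_1K$. Split each block into the set $\{h\le n^{-1/2}\}$ and the shells with $t=2^i/\sqrt n$, $i\ge1$. Subadditivity of the square root gives, for large $C_1$,
$$E\Big(\int e^\psi\mathcal L_n\,d\Pi\Big)^{1/2}\le\sum_{\rm blocks}e^{-C_1K/2}\Big(e^{1/64}+C^m\sum_{i\ge1}e^{-4^i/64}\Big)\le C.$$
Hence $E\log\int e^\psi\mathcal L_n\,d\Pi\le C$. The first inequality in (3), together with (4), finishes the proof. ∎

For the likelihood power $\alpha<1$, the conclusion holds without (P2). Indeed, the first inequality in (3) holds with $\mathcal L_n^\alpha$ in place of $\mathcal L_n$, and $E\mathcal L_n^\alpha\le e^{-\psi}$ for $\psi=\min(\alpha,1-\alpha)\,nh^2(f_\theta,f)$.

## 4. Approximating a polynomial on a box by atoms

The Bernstein basis consists of the polynomials $b(t)=\prod_{k\le d}\binom r{i_k}t_k^{i_k}(1-t_k)^{r-i_k}$. They sum to one.

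**Lemma 5.** There is an integer $M_0\ge1$ with the following property. Let $b$ be a Bernstein basis polynomial, $M\ge M_0$ an integer, and $\eta=e^{-M}$. There is a list of at most $M^C$ atoms, with centres in $[-5,5]^d$, scales in $[\eta^2,1]$ and heights in $[\eta^2,1/\eta]$, whose sum $\tilde b$ satisfies
$$|\tilde b(t)-b(t)1_{[0,1)^d}(t)|\le C\big(\eta+1_N(t)\big)e^{-|t|},\qquad t\in\mathbb R^d.\tag{5}$$
Here $N$ is the set of $t\notin[0,1)^d$ having a coordinate within $2\eta$ of $0$ or $1$. The bound persists if each $v$, $\mu_k$ and $\log\sigma_k$ is changed by at most $\eta^3$.

*Proof.* For $0\le i\le r$ and $t\in\mathbb R$ let
$$I_i(t)=\frac1{c_i}\int_\eta^4u^{i-1}e^{-M^2(t/u-1)^2}du,\qquad c_i=\int_{1/2}^2u^{i-1}e^{-M^2(1/u-1)^2}du\ge\frac cM.$$
The measure $c_i^{-1}u^{i-1}du$ has mass at most $CM^2$ on $[\eta,4]$. For $t>0$, integrating over $u\in[t/2,2t]$ gives exactly $t^i$, and $|t/u-1|\ge1/2$ for all other $u$. For $u\le4$ we also have $|t/u-1|\ge1+|t|/4$ if $t\le0$, and $|t/u-1|\ge t/8$ if $t\ge8$. Consequently
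$$|I_i(t)-t^i|\le C\eta\ \text{ on }[2\eta,2],\qquad I_i(t)\le C\eta e^{-|t|}\ \text{ for }t\le0,\qquad I_i(t)\le Ce^{-|t|}\ \text{ on }\mathbb R.\tag{6}$$

We discretize by matching moments, as in [17]. Cut $[\eta,4]$ into $O(M^2)$ intervals $[u_0,u_1]$ with $u_1\le u_0(1+1/M)$. For complex $u$ with $|u-u_0|\le4u_0/M$, the number $\omega=t/u$ satisfies $|\operatorname{Im}\omega|\le5|\operatorname{Re}\omega|/M$ and $|\operatorname{Re}\omega|\ge|t|/8$ when $M$ is large. Hence
$$\operatorname{Re}(\omega-1)^2\ge\tfrac12(\operatorname{Re}\omega-1)^2-50/M^2,$$
and so $|e^{-M^2(\omega-1)^2}|\le Ce^{-|t|}$ on this disc. By Cauchy's estimates, the Taylor expansion in $u$ of order $2M-1$ has error at most $C4^{-2M}e^{-|t|}$ on $[u_0,u_1]$.

On each interval, replace the measure by its $M$-point Gauss quadrature rule. The rule has positive weights and is exact up to degree $2M-1$. We obtain a sum $\tilde I_i$ of $O(M^3)$ univariate atoms that still satisfies (6).

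By (6), the function
$$\tilde b(t)=\prod_k\binom r{i_k}\tilde I_{i_k}(t_k+2\eta)\,\tilde I_{r-i_k}(1-t_k+2\eta)$$
satisfies (5). Products of Gaussians are Gaussians. So $\tilde b$ is a sum of at most $M^C$ atoms, with centres in $[-5,5]^d$, scales in $[\eta/(2M),1]$ and heights at most $M^C$.

Raise every height below $\eta^2$ to $\eta^2$. This adds at most $M^C\eta^2e^{-|t|}$. Finally, the derivatives of an atom in $v,\mu_k,\log\sigma_k$ are at most $M^C\eta^{-1}e^{-|t|}$. The allowed perturbations therefore also change the sum by at most $M^C\eta^2e^{-|t|}$. ∎

## 5. The prior mass bound

**Proposition 6.** Assume (A1), (A2) and (P1). There are a conditional density $f^*$ with $\iint|f^*-f_0|\,dy\,dG\le Cn^{-2}$ and a parameter set $W$ such that
$$n\sup_{\theta\in W}\mathrm{KL}(f^*,f_\theta)+\log\frac1{\Pi(W)}\le Cn^{D/(2+D)}+2s\log(ep).$$

*Proof.* We take $S=S_0$ and write $x$ for $x_{S_0}$. For nonnegative $f,g$ let
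$$\mathcal I(f,g)=\iint\big(f\log(f/g)-f+g\big)\,dy\,dG.$$
We use four elementary facts.

- By the log-sum inequality, $\mathcal I(\sum f_i,\sum g_i)\le\sum\mathcal I(f_i,g_i)$.
- The integrand is at most $(f-g)^2/g$, and equals $g$ where $f=0$.
- $\mathcal I$ is invariant under affine changes of $y$, with $f$ and $g$ transformed as densities.
- If $f$ is a conditional density, then $\mathrm{KL}(f,g/\bar g)\le\mathcal I(f,g)$, since $\log\bar g\le\bar g-1$.

Fix $\kappa\in(0,1/4)$ with $(1-2\kappa)(2+\varepsilon)\ge2+\kappa$, and put $D'=D-\kappa/r$. Since $D\ge1/r$, we have $D'>0$.

For a piece $F$ of size $w$ let $L=\lfloor\log_2(nw)/(2+D)\rfloor$. Call the piece *large* if $L$ exceeds a sufficiently large constant. Otherwise it is *small*, and $nw\le C$. Steps 1–5 treat one large piece in its rescaled coordinates. Note that $L\le\log n$.

### Step 1. Cells

Put $l_0=\lceil(1-\kappa)L\rceil$. For $l_0\le l\le L$, the level-$l$ grid has mesh $2^{-\lceil l/\beta_k\rceil}$ in coordinate $k$. In the covariate coordinates, all grids are shifted by one uniform random vector $U\in[0,1]^s$. This device, familiar from [18], keeps $G$ from concentrating near grid lines. The response coordinates are not shifted.

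A *cell* is a half-open grid box of positive $\lambda$-measure, labelled by its level. By (A1), there are at most $C2^{lD}$ cells of level $l$. The grids are nested, so the cells form trees. Write $Q^\uparrow$ for the parent of $Q$, and $z\mapsto z_Q$ for the coordinatewise affine map taking $Q$ to $[0,1)^d$.

Let $3Q$ be the open concentric triple of $Q$, and put $Q^+=3Q\cap\mathbb I$. The sides of $Q^+$ are at least as long as those of $Q$. By equivalence of norms, the Bernstein coefficients on $Q$ of any polynomial $P$ are at most $C\sup_{Q^+}|P|$ in absolute value.

Let $t_1=2^{-(1-2\kappa)L}$, so that $t_1^\varepsilon\le2^{-\kappa L}$. Call a level-$l_0$ cell $T$ a *root* if it contains a point $z^T\in\mathbb I$ with
$$a:=F(z^T)\ge1/n,\qquad o_{t_1}(z^T)\le t_1^\varepsilon.$$
We keep only the roots and their descendants. By (1), the discarded mass is at most
$$1/n+wt_1^{2+\varepsilon}\le C2^{LD'}/n.\tag{7}$$
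Since $T^+\subset B(z^T,t_1)$, we have $|F-a|\le a2^{-\kappa L}\le a/2$ on $T^+$. Also $\int F(x,y)\,dy\le1$ for $G$-almost every $x$, so $a\le C2^{LD}\le Cn$.

### Step 2. Local polynomials

Define
$$\bar e_t(z)=\max\Big\{t,\ \sup_{b\ge1}b^{-2}e_{bt}(z)\Big\}.$$
This is nondecreasing in $t$, and $\bar e_{bt}\le b^2\bar e_t$ for $b\ge1$. The second bound in (1) also holds for $t>1$, by the first. Splitting the supremum into dyadic ranges of $b$ therefore gives
$$\int\bar e_t^2F\,d\lambda\le Cwt^2.\tag{8}$$

For a level-$l$ cell $Q$ in the tree of a root $T$, put
$$\Delta(z,Q)=\sup_{z'\in3Q}|z'-z|_\beta,\qquad u_Q=\inf_{z\in T\cap\mathbb I}\bar e_{\Delta(z,Q)}(z).$$
We have $\Delta(z,Q)\le\Delta(z,Q^\uparrow)\le C\Delta(z,Q)$ and $c2^{-l}\le\Delta(z,Q)\le C2^{-l}(1+|z_Q|)^r$. It follows that
$$u_Q\le u_{Q^\uparrow}\le Cu_Q,\qquad c2^{-L}\le u_Q\le C(1+|z_Q|)^{2r}\,\bar e_{2^{-l}}(z)\quad(z\in T\cap\mathbb I).\tag{9}$$
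Moreover $\Delta(z^T,T)\le C2^{-\kappa L}t_1$, and $e_t(z^T)\le2^{-\kappa L}$ for $t\le t_1$. Hence $u_Q\le u_T\le C2^{-\kappa L}<1/2$.

Choose $z\in T\cap\mathbb I$ with $\bar e_{\Delta(z,Q)}(z)<2u_Q$. Since $Q^+\subset B(z,\Delta(z,Q))$, there is a polynomial $P_Q$ with
$$\sup_{Q^+}|F-P_Q|\le3au_Q.\tag{10}$$

### Step 3. A nonnegative multiscale expansion

For a constant $C_2$, define
$$V_T=P_T-C_2(L-l_0)au_T,$$
$$V_Q=P_Q-P_{Q^\uparrow}+C_2a\big[(L-l+1)u_{Q^\uparrow}-(L-l)u_Q\big]\qquad(l>l_0).$$
The sum telescopes along each branch. Thus for $\lambda$-almost every $z\in T$,
$$\sum_QV_Q(z)1_Q(z)=P_{Q_L(z)}(z),\tag{11}$$
where $Q_L(z)$ is the level-$L$ cell containing $z$.

By (10), the Bernstein coefficients of $P_Q-P_{Q^\uparrow}$ on $Q$ are $O(au_{Q^\uparrow})$. The square bracket lies between $u_{Q^\uparrow}$ and $(L-l+1)u_{Q^\uparrow}$. We can therefore fix $C_2$ so that, for $l>l_0$,
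$$\text{all Bernstein coefficients of }V_Q\text{ lie in }\big[au_Q,\ C(L-l+1)au_Q\big].\tag{12}$$
The coefficients of $V_T$ are $a(1+O(L2^{-\kappa L}))$. Since the piece is large, they lie in $[a/2,2a]$.

### Step 4. Replacing polynomials by atoms

Call $Q$ *inner* if $\{z:|z_Q|\le\log^2n\}\subset T$, and *outer* otherwise. Roots are outer. Set
$$M_Q=M_0+4(L-l)\ \text{ for inner cells},\qquad M_Q=\lceil\log^2n\rceil\ \text{ for outer cells}.$$
For large $n$ the second value exceeds the first. Such level-dependent precision is familiar from optimal encoding [19].

In $V_Q1_Q$, replace each Bernstein basis function by its approximation from Lemma 5 with $M=M_Q$. The result $\tilde V_Q$ is a sum of atoms, because all coefficients are positive. Let $g_T=\sum_Q\tilde V_Q$, summed over the tree of $T$. All the following bounds are uniform over the perturbations allowed in Lemma 5.

*Error on $T$.* Let $E_l=\sum_Q(\tilde V_Q-V_Q1_Q)$, summed over the level-$l$ cells of the tree. By (5), $|E_{l_0}|\le Cae^{-\log^2n}$ on $T$. In particular $g_T\ge\tilde V_T\ge a/4$ there. By (9)–(11), almost everywhere on $T$,
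$$|g_T-F|\le Ca\,\bar e_{2^{-L}}+\sum_{l>l_0}|E_l|.$$

Fix $l>l_0$ and put $j=L-l$. Let $N_l$ be the set of points with some coordinate within $e^{-4j}$ mesh widths of the level-$l$ grid. Define $N_l^x$ in the same way, using only the covariate coordinates. Combine (5), (9), (12) and the bound $\sum_Q(1+|z_Q|)^{2r}e^{-|z_Q|}\le C$. For $z,z'\in T\cap\mathbb I$ in the same level-$l$ cell, this gives
$$|E_l(z)|\le C(j+1)\,a\,\bar e_{2^{-l}}(z')\big(e^{-4j}+1_{N_l}(z)\big).$$

Take $z=(x,y)$ and $z'=(x,y')$, square, and average over $y$ and $y'$ separately within the cell. Only a fraction $O(e^{-4j})$ of the values of $y$ lie that close to the grid. Since $F\asymp a$ on $T\cap\mathbb I$, we obtain
$$\sum_T\int_T\frac{E_l^2}a\,d\lambda\le C(j+1)^2\int\bar e_{2^{-l}}^2\,F\,\big(e^{-4j}+1_{N_l^x}\big)\,d\lambda.$$
On the right only $N_l^x$ depends on the shift, and each $x$ belongs to it with probability $O(e^{-4j})$. By (8), the expectation of the right side is at most $C(j+1)^2(4e^{-4})^jw4^{-L}$.

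The square roots of these bounds are summable in $j$. By Minkowski's inequality, $\sum_T\int_T(F-g_T)^2/g_T\,d\lambda$ is bounded by a function of $U$ with expectation at most
$$Cw4^{-L}\le C2^{LD}/n.$$

*Mass outside $T$.* Here we integrate with respect to $dy\,dG$ over all $y\in\mathbb R^q$. There are at most $Cn$ cells, and all coefficients are at most $n^C$.

If $Q$ is inner, then $|z_Q|>\log^2n$ outside $T$. By (5), $\int_{T^c}\tilde V_Q\le n^Ce^{-(\log^2n)/2}$.

If $Q$ is outer and $\eta=e^{-M_Q}$, then (5) gives
$$\int_{T^c}\tilde V_Q\le n^C\big(\eta+G\{x\text{ is within }2\eta\text{ mesh widths of the level-}l\text{ grid}\}\big).$$
The expectation of the right side is at most $n^C\eta$. So the bound for $\sum_T\int_{T^c}g_T$ has expectation at most $1/n$.

### Step 5. Fixing the shift

In each coordinate, the ratio of the level-$l$ mesh to the level-$l_0$ mesh is at most $2\cdot2^{-(l-l_0)/r}$. Put $\pi_l=C(\log^2n)2^{-(l-l_0)/r}$.

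In a response coordinate, at most a fraction $\pi_l$ of the level-$l$ intervals lie within $\log^2n+C$ mesh widths of the level-$l_0$ grid. In a covariate coordinate, each fixed covering box from (A1), with $t=2^{-l}$, lies that close with probability at most $\pi_l$. Since $D\ge1/r$, the expected number of outer cells is at most
$$C\sum_{l=l_0}^L2^{lD}\pi_l\le C(\log^3n)\,2^{LD'}.$$

By Markov's inequality, some shift satisfies this bound and those of Step 4, up to constants. Fix such a shift. By subadditivity of $\mathcal I$,
$$\mathcal I\Big(\sum_TF1_T,\ \sum_Tg_T\Big)\le C2^{LD}/n.\tag{13}$$
For any fixed exponent $C_3$, we also have
$$\sum_QM_Q^{C_3}\le C\sum_{j\ge0}2^{(L-j)D}(j+1)^{C_3}+(\log n)^C2^{LD'}\le C2^{LD}+(\log n)^C2^{LD'}.\tag{14}$$

### Step 6. Adding the pieces

Carry out Steps 1–5 for each of the finitely many large pieces, and return to the original coordinates. Put $\gamma'=\max\{\gamma,D'/(2+D)\}$, which is less than $D/(2+D)$. From $\sum w_i^\gamma\le R$ we get
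$$\sum_{\rm large}2^{L_iD}\le Cn^{D/(2+D)},\qquad\sum_{\rm large}2^{L_iD'}+\sum_{\rm small}nw_i\le Cn^{\gamma'}.\tag{15}$$
Let $f_{\rm kept}$ be the sum of the large pieces restricted to their roots, and let $\rho=f_0-f_{\rm kept}\ge0$. By (7) and (15), $\rho$ has mass at most $Cn^{\gamma'-1}$.

Remove from $\rho$ all pieces with $w_i<n^{-2/(1-\gamma)}$. From each remaining summand of $\rho$, remove the part where $o_{1/n}>n^{-\varepsilon}$. By (1) and (A2), the total mass removed is at most $Cn^{-2}$.

Wherever $o_{1/n}\le n^{-\varepsilon}\le1/2$, the constraint $\int F_i\,dy\le1$ forces $F_i\le2n^D$ almost everywhere. At most $n^C$ pieces remain. By (A2), what is left of $\rho$ is thus bounded by $n^C$ and supported in $\{|y|\le n^B\}$ for some constant $B$.

At each $x$, spread the removed mass uniformly over $[0,1]^q$. Call the resulting function $\rho^*$. Then $f^*=f_{\rm kept}+\rho^*$ is a conditional density within $Cn^{-2}$ of $f_0$ in $L^1(dy\,dG)$.

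Add one background atom $g_0$ with centre $0$, scales $n^B$ and height $n^{-1-qB}$. Allow each of its parameters $v,\mu_k,\log\sigma_k$ to vary by $1$. Then $\bar g_0\le C/n$, and $g_0\ge n^{-C}$ on the support of $\rho^*$. Hence
$$\mathcal I(\rho^*,g_0)\le Cn^{\gamma'-1}\log n.$$
Let $g_\theta$ be the sum of $g_0$ and all the $g_T$. Subadditivity, (13) and (15) give
$$n\,\mathrm{KL}(f^*,f_\theta)\le n\,\mathcal I(f^*,g_\theta)\le Cn^{D/(2+D)}.\tag{16}$$

### Step 7. Prior probability

List the background atom first. Then list the trees one after another, each in depth-first order starting at its root, keeping the atoms of each cell together.

Each atom has a *window* of allowed perturbations. For an atom of the cell $Q$, the window has half-width $e^{-3M_Q}$ in $v$ and $\log\sigma_k$. In $\mu_k$ its half-width is $e^{-3M_Q}$ times the $k$th side of $Q$. Let $W$ be the event that $S=S_0$, that $m$ is the length of the list, and that every atom lies in its window. Then (16) holds on $W$.

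Consider consecutive atoms belonging to non-root cells $Q,Q'$ of the same tree, at tree distance $\ell\ge0$. Put $M=M_Q+M_{Q'}+\ell$. Both cells lie in their last common ancestor. Along each edge of the tree, the side lengths change by a bounded factor, and so does $u_Q$, by (9).

Now use Lemma 5 and (12). Wherever the first atom lies in its window, the second lands in its own window provided each of the $2d+1$ increments falls in a certain interval. These intervals have length at least $e^{-CM}$ and centres at most $e^{CM}$ in absolute value. By (P1), which the Cauchy law also satisfies, the conditional probability is at least $e^{-CM}$.

Every other transition, apart from the initial step to $g_0$, involves an atom of a root. For these transitions and for the initial step, the same bound holds with $M=\lceil\log^2n\rceil$. This is because $a$, $u_Q$, $|J_i|$ and all side lengths lie between $n^{-C}$ and $n^C$, and all positions are at most $n^C$.

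In depth-first order, the tree distances between consecutive cells sum to at most twice the number of cells. Each cell has at most $M_Q^C$ atoms. Multiplying the conditional probabilities, and including the priors on $S$ and $m$, gives
$$\log\frac1{\Pi(W)}\le2s\log(ep)+C\log^2n+C\sum_{\rm large}\sum_QM_Q^{C}.$$
By (14) and (15), the last sum is at most $Cn^{D/(2+D)}+(\log n)^Cn^{\gamma'}\le Cn^{D/(2+D)}$. ∎

**Proof of Theorem 1.** Propositions 4 and 6 give (2) with $f^*$ in place of $f_0$, both in the loss and as the source of the data. The two laws of the sample differ by at most $C/n$ in total variation. Also $h^2(f^*,f_0)\le Cn^{-2}$ and $h^2\le2$. The triangle inequality now gives (2). For $\alpha<1$, use the remark after Proposition 4. ∎

## 6. Proof of Corollary 2

We first record a sufficient condition for (1). Suppose $\Lambda(z)\ge1$ satisfies
$$e_t\le\Lambda t\ \text{ and }\ o_t\le(\Lambda t)^{1/r}\quad\text{whenever }\Lambda t\le1,\qquad\int\Lambda^{2+\delta}F\,d\lambda\le w.\tag{17}$$
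The first two conditions in (1) are immediate. If $o_t>t^\varepsilon$, then $\Lambda>t^{r\varepsilon-1}$. So Markov's inequality gives the third condition once $\varepsilon$ is small enough that $(1-r\varepsilon)(2+\delta)\ge2+\varepsilon$.

**(a)** Take $J_i=i+[0,1]^q$ for $i\in\mathbb Z^q$, and let $F_i$ be the corresponding restrictions of $f_0$. By Taylor's theorem, the pointwise bounds in (17) hold with
$$\Lambda=C\max\Big\{1,\ H/f_0,\ \max_{1\le|k|\le k_0}|\partial^kf_0/f_0|^{\beta/|k|}\Big\}.$$
By (NP), $E\Lambda^{2+2\delta}<\infty$. Hölder's inequality and the tail bound give $E[\Lambda^{2+\delta};Y\in J_i]\le Ce^{-c|i|^\tau}=:w_i$. These sizes satisfy (A2) for every $\gamma>0$.

**(b)** Use one piece. Tensor-product interpolation on $B(z,t)$, performed one coordinate at a time, has error $O(t)$. The oscillation on $B(z,t)$ is $O(t^{1/r})$. So (17) holds with constant $\Lambda$.

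**(c)** Use one piece. Sobolev embedding gives $o_t\le Ct^c$, and hence the third condition in (1) for $\varepsilon<c$. The Bramble–Hilbert lemma gives $e_t(z)^2\le Ct^{2-d/\beta}|f_0|^2_{W^{\beta,2}(B(z,t))}$, where $|\cdot|_{W^{\beta,2}}$ is the Sobolev seminorm. Integrating over $z$ gives the second condition.

**(d)** Take $J_i=[2^i,2^{i+1}]$. On a box containing $z$ where $\log F_i$ varies by at most $1$, the Hölder norms of $F_i/F_i(z)$ are polynomial in $1+|i|$. As in (b), (17) holds with $\Lambda=C(1+|i|)^C$ and $w_i=C2^{-c|i|}$, after adjusting the constants. These sizes satisfy (A2). ∎

## 7. Proof of Theorem 3

The model of [1] is
$$f(y|x)=\sum_{j\le m}\omega_j(x)\phi_\sigma(y-\mu_j^y),\qquad\omega_j(x)\propto\alpha_je^{-(x-\mu_j^x)^2/2\sigma^2},$$
where $\phi_\sigma$ is the $N(0,\sigma^2)$ density. We use the following properties of their prior.

- $\Pi(m)\propto e^{-cm(\log m)^{\tau_1}}$ with $\tau_1\ge0$, and $\alpha$ is Dirichlet$(a/m,\dots,a/m)$ given $m$.
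- The locations are independent. The density of $\mu_j^x$ is bounded below on $[0,1]$, and that of $\mu_j^y$ is at least $ce^{-C|\mu|^C}$.
- $\Pi(1<\sigma^{-2}<1+t)\ge ct^C$ for $0<t<1$.

**The truth.** Let $b(y)=\sum_{k\in\mathbb Z}\pi_k\phi_1(y-k)$ with $\pi_k\propto e^{-|k|^\tau}$. Since $\big||k|^\tau-|y|^\tau\big|\le|y-k|^\tau$, we have $b\asymp e^{-|y|^\tau}$ and $|b^{(j)}|\le C_jb$. Put
$$N=\big\lceil(n/(\log n)^{1/\tau-4})^{1/(2\beta+2)}\big\rceil,\qquad\delta=N^{-\beta},$$
$$f_{0,n}(y|x)=b(y)\big[1+\delta\sin(2\pi Nx)\sin(Ny)\big].$$
This is a conditional density because $b$ is even. It satisfies (NP) uniformly in $n$, with $H=Cb$.

**A bound for $\mathcal R$.** Let $k_n=\lceil(\log n)^{2/\tau}\rceil$. Let $W$ consist of the mixtures with components indexed by $|k|\le k_n$ such that:

- $|\mu_k^y-k|$, $\mu_k^x$ and $\sigma^{-2}-1$ all lie in $[0,n^{-2}]$;
- the $\alpha_k$ are within a factor $1\pm n^{-2}$ of the renormalized $\pi_k$.

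For $m\ge a$ the Dirichlet density is at least $\Gamma(a)(a/m)^m$. Hence $\log(1/\Pi(W))\le(\log n)^C$.

On $W$ we have $f\ge(1-C/n)b$ for $|y|\le k_n/2$, and $\log(b/f)\le C(1+y^2)$ everywhere. Therefore $\mathrm{KL}(f_{0,n},f)\le\mathrm{KL}(f_{0,n},b)+C/n\le\delta^2+C/n$, and
$$\mathcal R\le CN^2(\log n)^{1/\tau-4}.\tag{18}$$

**Accurate mixtures need many components.** We claim that
$$h(f,f_{0,n})\le\delta/1000\quad\Longrightarrow\quad m\ge cN^2(\log N)^{1/\tau-3}.\tag{19}$$
We may assume $m\le N^3$.

Call $x$ *good* if $\int|f-f_{0,n}|(y|x)\,dy\le\delta/50$. The $L^1$ distance is at most twice the Hellinger distance, so by Markov's inequality the good points have measure at least $0.99$. Call a period $[k/N,(k+1)/N]$ *good* if at least nine tenths of it is good. At least $0.9N$ periods are good.

Consider
$$A(x)=\int\sin(Ny)f(y|x)\,dy=e^{-\sigma^2N^2/2}\sum_j\omega_j(x)\sin(N\mu_j^y).$$
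The same integral for $f_{0,n}$ equals $(\frac12+o(1))\,\delta\sin(2\pi Nx)$. So in each good period, $A$ takes a value above $\delta/10$ and a value below $-\delta/10$. It therefore has a zero in the interior of each good period. It also follows that $\sigma\le C\sqrt{\log N}/N$.

Call component $j$ *active* at $x$ if $\omega_j(x)\ge\delta/N^3$. We count active components in two ways.

First fix a good $x$. Around each active centre $\mu_j^y$, take an interval of half-length $\sigma\sqrt{2\log(1/\delta)}\le C(\log N)/N$. Outside these intervals $f(\cdot|x)$ has mass at most $3\delta$, so $f_{0,n}(\cdot|x)$ has mass at most $4\delta$. But $f_{0,n}\ge c\sqrt\delta$ for $|y|\le(\frac\beta2\log N)^{1/\tau}$. The intervals must therefore cover at least half of this range. Hence at least $cN(\log N)^{1/\tau-1}$ components are active at $x$.

Next fix $j$. Because $\sigma$ is common to all components, $1/\omega_j$ is a sum of exponentials of affine functions. It is thus convex, so $j$ is active on an interval $I\subset[0,1]$. The function $A/\omega_j$ is a combination of the same exponentials with coefficients in $[-1,1]$. It is therefore entire, and bounded by $N^3/\delta$ on the strip $I+i\mathbb R$.

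Let $J\subset I$ be an interval whose distance from the endpoints of $I$ is at least $2|J|$. If $J$ contains a good period, it contains a point where $|A/\omega_j|\ge\delta/10$. Jensen's formula on the disc of radius $2|J|$ about this point shows that $A$ has at most $C\log N$ zeros in $J$. So in every case $J$ meets at most $C\log N$ good periods.

Apart from two end intervals of length at most $1/N$, $I$ is a union of $O(\log N)$ such intervals $J$. Each component is thus active in at most $C\log^2N$ good periods.

Choosing one good point in each good period and comparing the two counts gives
$$Cm\log^2N\ge0.9N\cdot cN(\log N)^{1/\tau-1},$$
which proves (19).

**Conclusion.** Let $\mathcal B=\{h(f,f_{0,n})\le\delta/1000\}$. By (19), $\Pi(\mathcal B)\le e^{-\Gamma_n}$ with $\Gamma_n=cN^2(\log n)^{1/\tau-3}$. Apply (3) with $\psi=\Gamma_n1_{\mathcal B}$ and use (18):
$$E\,\Pi_n^{\rm NP}(\mathcal B)\le\frac{\mathcal R+\log2}{\Gamma_n}\le\frac C{\log n}.$$
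Since $\delta\asymp((\log n)^{1/\tau-4}/n)^{\beta/(2\beta+2)}$, the theorem follows. ∎

## 8. Scope

Theorem 1 treats bounded covariates and a fixed number $s$ of relevant ones. Condition (1) limits how the density may vanish, so our class does not contain every vanishing density for which [12] obtains an adaptive rate up to logarithms. For the ordinary posterior, the weights have a continuous prior, but the proof uses discrete location and scale increments. Whether (P2) can be dropped when $\alpha=1$ is left open.
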